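\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hess}{\operatorname{Hess}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\half}{{\dot H^{1/2}(M)}}
\newcommand{\divider}[1]{\medskip\noindent$\bullet\quad${\bf #1}\smallskip}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\begin{document}

\title[Global-in-time local smoothing]{An elementary proof of global-in-time local smoothing on non-trapping manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the global-in-time local smoothing estimate of Rodnianski and Tao for the Schr\"odinger equation on a non-trapping compact perturbation of $\R^3$. The estimate is reduced to one multiplicative inequality with a real spectral parameter, which is proved for all energies at once by integration by parts and a single compactness argument. There is no frequency decomposition, pseudo-differential calculus, limiting absorption principle or radiation condition. Neither the Euclidean estimate, nor the local-in-time estimate, nor the absolute continuity of the spectrum is assumed.
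\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be a smooth Riemannian metric on $\R^3$ that is Euclidean outside a ball $B(0,R_0) := \{|x| \leq R_0\}$, and write $M = (\R^3,g)$. We say that $M$ is \emph{non-trapping} if every unit speed geodesic tends to infinity in both time directions. Our subject is the Schr\"odinger equation
$$ u_t = -iHu, \qquad H := -\tfrac12 \Delta_M, $$
where $\Delta_M$ is the Laplace--Beltrami operator. The operator $H$ is non-negative and self-adjoint on the space $L^2(M)$ defined by the Riemannian volume $dg$, and its flow conserves the norm $\|u\|_{\half} := \|H^{1/4}u\|_{L^2(M)}$.

Locally in space and on average in time, solutions gain half a derivative. In Euclidean space this goes back to Constantin--Saut, Sj\"olin and Vega \cite{cs,sjolin,vega}. For non-trapping metrics and bounded time intervals it is due to Craig--Kappeler--Strauss and Doi \cite{cks,doi}. Rodnianski and Tao \cite{rt} showed that the estimate holds on the whole time axis. With $\langle x\rangle := (1+|x|^2)^{1/2}$, their theorem reads as follows.

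\begin{theorem}\label{main}
Suppose that $M$ is non-trapping. Then for every $\sigma>0$ and every Schwartz function $u_0$,
$$ \int_\R \|\langle x\rangle^{-1/2-\sigma}\nabla e^{-itH}u_0\|_{L^2(M)}^2
+ \|\langle x\rangle^{-3/2-\sigma} e^{-itH}u_0\|_{L^2(M)}^2\, dt
\leq C_{\sigma,M}\|u_0\|_{\half}^2. $$
\end{theorem}

The proof in \cite{rt} starts from the Euclidean estimate, the local-in-time estimate and the absolute continuity of the spectrum. It treats low energies by a Poincar\'e-type inequality, high energies by the scattering calculus, and medium energies by the RAGE theorem and a quantitative form of Enss' method.

The other proofs known to us pass through the resolvent, following Kato \cite{kato}. Marzuola, Metcalfe and Tataru \cite{mmt} prove an estimate with a localized error by frequency-localized and microlocal multipliers. They remove the error by contradiction, deriving a radiation condition and then quoting the absence of embedded eigenvalues. In \cite{rt2} the theorem follows from effective limiting absorption principles, with separate arguments at low and high energy. For a compact perturbation one can also argue as Burq, G\'erard and Tzvetkov \cite{bgt} do for obstacles, from bounds on the cutoff resolvent. That deduction is brief, but the bounds rest on the continuation of the resolvent to the real axis, the exclusion of real and zero resonances, and a microlocal high energy estimate (see \cite{dz}), and the Euclidean theory is then needed to restore the weights.

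The purpose of this paper is to prove Theorem \ref{main} directly. Writing $\|\cdot\|_{LS}^2$ for the integrand in the theorem, we shall show that
\begin{equation}\label{key}
\|v\|_{LS}^2 \leq C\,\|v\|_{\half}\,\|(-\Delta_M-\lambda)v\|_{\half} \qquad\hbox{for all } \lambda\in\R.
\end{equation}
This is a multiplicative form of Kato's smoothness criterion, and it implies the theorem by Plancherel's identity. Its advantage is that the right-hand side bounds the commutator of $\Delta_M$ with \emph{any} reasonable multiplier of order one. We use three multipliers. The first two, one outside and one inside a ball, give \eqref{key} up to a local $L^2$ error. The inner one comes from an escape function that is polynomial in the momentum, so the only symbols we meet are those of differential operators. If \eqref{key} failed, compactness would now produce a non-zero solution of $-\Delta_M v=\lambda v$ with $\lambda \geq 0$. The third multiplier shows that each spherical harmonic coefficient $y$ of $|x|v$, of degree $l$ say, satisfies
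$$ |y'(r)|^2+\lambda|y(r)|^2 \leq l(l+1)r^{-2}|y(r)|^2 \qquad (r>R_0). $$
This one inequality disposes of both $\lambda>0$ and $\lambda=0$.

The plan of proving an estimate with a compact error and removing the error by contradiction goes back to Eidus \cite{eidus}; in the present setting the closest earlier argument is that of \cite{mmt}. The outer multiplier is of Morawetz type \cite{morawetz}, much as in \cite[\S4]{rt}. Making a multiplier out of an escape function \cite{dh} is the method of Morawetz, Ralston and Strauss \cite{mrs}, and of \cite{cks,doi}. Section \ref{int-sec} is a variant of it, and we claim no priority for the polynomial approximation used there; see \cite[\S3]{mss} for a semiclassical version. The third multiplier comes from the spherical energy of \cite{kato59,cv,rt2,datchev}, and serves to prove a version of Rellich's uniqueness theorem \cite{rellich}. Our contribution is to organize the proof around \eqref{key}, which lets each of these ideas be used in its simplest form and uniformly in the energy. The resolvent methods do give more, such as inhomogeneous estimates and long-range perturbations. As in \cite{rt}, our constant is not effective.

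\section{Notation}

Decreasing $\sigma$ only strengthens the theorem, so we fix $0<\sigma<1$. Constants $C,c>0$ may depend on $M$, $\sigma$ and the multiplier under discussion, but never on $v$ or $\lambda$ unless we say so. We put $P:=-\Delta_M=2H$ and $r:=|x|$, and write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(M)$. Gradients, Hessians, and lengths and products of tangent vectors are taken with respect to $g$. The two sides of \eqref{key} are
$$ \|v\|_{LS}^2 := \|\langle x\rangle^{-1/2-\sigma}\nabla v\|^2+\|\langle x\rangle^{-3/2-\sigma}v\|^2,
\qquad N_\lambda(v):=\|v\|_{\half}\|(P-\lambda)v\|_{\half}. $$

Let $H^k=H^k(\R^3)$ be the usual Sobolev spaces. By elliptic regularity and duality, $1+P:H^{k+2}\to H^k$ is an isomorphism for every integer $k$. We work in $\D:=\bigcap_k H^k$. This space contains the Schwartz functions, is preserved by $e^{-itP}$ and by the complex powers of $P+\eps$ for $\eps>0$, and permits integration by parts. Adjoints are formal adjoints on $\D$.

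We use only textbook results, chiefly the spectral theorem, Rellich compactness, the maximum principle, Hardy's inequality $\|v/r\|\leq C\|\nabla v\|$, and the classical G{\aa}rding inequality \cite{garding}. The last of these says the following. Let $L$ be a differential operator of order $2m$ whose coefficients are smooth, and constant outside a compact set. If its principal symbol is at least $c|\xi|^{2m}$ everywhere, then
\begin{equation}\label{garding}
c\|w\|_{H^m}^2\leq \Re\langle Lw,w\rangle+C\|w\|^2 \qquad (w\in\D).
\end{equation}

\section{Overview of proof}

The precise form of \eqref{key} is as follows.

\begin{proposition}[Stationary estimate]\label{stat}
For all $v\in\D$ and $\lambda\in\R$ we have $\|v\|_{LS}^2\leq CN_\lambda(v)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main} from Proposition \ref{stat}]
We truncate in time and take a Fourier transform, a device familiar from control theory \cite{bz}. After rescaling time it suffices to consider $u(t):=e^{-itP}u_0$. Fix $\phi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$, let $T>0$, and set
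$$ v_\lambda:=\int_\R e^{it\lambda}\phi(t/T)u(t)\,dt\in\D. $$
Since $Pu=iu_t$, an integration by parts gives
$$ (P-\lambda)v_\lambda=-\frac iT\int_\R e^{it\lambda}\phi'(t/T)u(t)\,dt. $$
Apply Proposition \ref{stat} to $v_\lambda$ and integrate in $\lambda$. Both norms come from inner products, so Cauchy--Schwarz, Plancherel and the conservation of $\|u(t)\|_{\half}$ yield
$$ \int_{-T}^T\|u(t)\|_{LS}^2\,dt\leq C\,\|\phi(\cdot/T)\|_{L^2(\R)}\,\|T^{-1}\phi'(\cdot/T)\|_{L^2(\R)}\,\|u_0\|_{\half}^2. $$
The right-hand side does not depend on $T$, and we let $T\to\infty$.
\end{proof}

Proposition \ref{stat} rests on three statements, one for each multiplier. They are proved in Sections \ref{ext-sec}, \ref{int-sec} and \ref{lim-sec}. Only the second uses the non-trapping hypothesis.

\begin{proposition}[Exterior estimate]\label{ext}
For all $v\in\D$ and $\lambda\in\R$,
$$ \int_{r\geq 2R_0} \big(r^{-1-2\sigma}|\nabla v|^2+r^{-3-2\sigma}|v|^2\big)\,dx\leq CN_\lambda(v)+C\|v\|_{L^2(B(0,2R_0))}^2. $$
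\end{proposition}

\begin{proposition}[Interior estimate]\label{int}
For all $v\in\D$ and $\lambda\in\R$,
$$ \|v\|_{H^1(B(0,2R_0))}^2\leq CN_\lambda(v)+C\|\nabla v\|_{L^2(2R_0\leq r\leq 3R_0)}^2+C\|v\|_{L^2(B(0,3R_0))}^2. $$
\end{proposition}

\begin{proposition}[Vanishing of limits]\label{lim}
Let $v_n\in\D$ and $\lambda_n\to\lambda\in[0,\infty)$ satisfy $N_{\lambda_n}(v_n)\to0$. Suppose that $v_n$ converges, weakly in $H^1_{loc}$ and strongly in $L^2_{loc}$, to a smooth solution of $Pv=\lambda v$. Then $v=0$.
\end{proposition}

We shall also use the embedding
\begin{equation}\label{embed}
\|v\|_{L^2(B(0,R))}\leq C_R\|v\|_{\half},
\end{equation}
which is checked in Section \ref{comm-sec}.

\begin{proof}[Proof of Proposition \ref{stat}]
Together, Propositions \ref{ext} and \ref{int} give
\begin{equation}\label{error}
\|v\|_{LS}^2\leq CN_\lambda(v)+C\|v\|_{L^2(B(0,3R_0))}^2.
\end{equation}
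If the proposition is false, there are $v_n\in\D$ and $\lambda_n\in\R$ with $\|v_n\|_{LS}=1$ and $N_{\lambda_n}(v_n)\to0$. We may assume $\lambda_n\geq0$, because the spectral theorem gives $N_0\leq N_\lambda$ for $\lambda<0$. Along a subsequence, $v_n$ converges to some $v$ weakly in $H^1_{loc}$ and strongly in $L^2_{loc}$. By \eqref{error}, $v\neq0$.

By \eqref{embed}, $\|v_n\|_{\half}$ is therefore bounded away from zero. The other factor in $N_{\lambda_n}(v_n)$ must then tend to zero, and \eqref{embed} shows that $(P-\lambda_n)v_n\to0$ in $L^2_{loc}$. Choose $\zeta\in C_c^\infty$ with $\langle v,\zeta\rangle\neq0$. Since
$$ \lambda_n\langle v_n,\zeta\rangle=\langle v_n,P\zeta\rangle+o(1)\to\langle v,P\zeta\rangle, $$
the numbers $\lambda_n$ have a finite limit $\lambda\geq0$. Hence $Pv=\lambda v$, and $v$ is smooth by elliptic regularity. Proposition \ref{lim} now gives $v=0$, a contradiction.
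\end{proof}

\section{Commutator bounds}\label{comm-sec}

Call a linear operator $A:\D\to\D$ \emph{admissible} if it has an adjoint $A^*:\D\to\D$ and
$$ \|Av\|+\|A^*v\|\leq C\|\nabla v\| \qquad (v\in\D). $$
The first bound below is a case of the Heinz--Kato inequality \cite{kato52}.

\begin{lemma}\label{comm}
If $A$ is admissible, then for all $v,w\in\D$ and $\lambda\in\R$,
$$ |\langle Av,w\rangle|\leq C\|v\|_{\half}\|w\|_{\half},\qquad |\langle[P,A]v,v\rangle|\leq CN_\lambda(v). $$
\end{lemma}

\begin{proof}
Let $\Lambda:=(P+\eps)^{1/2}$, so that $\|\nabla v\|\leq\|\Lambda v\|$. The function $z\mapsto\langle A\Lambda^{-z}v,\Lambda^{\bar z}w\rangle$ is holomorphic and bounded on the strip $|\Re z|\leq\frac12$. On the two edges its modulus is at most $C\|\Lambda^{1/2}v\|\|\Lambda^{1/2}w\|$: use the bound for $A$ on the right edge and the bound for $A^*$ on the left. Apply the three lines theorem at $z=0$ and let $\eps\to0$ to get the first claim. The second follows because $A^*$ is also admissible and
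$$ \langle[P,A]v,v\rangle=\langle Av,(P-\lambda)v\rangle-\langle(P-\lambda)v,A^*v\rangle. \qedhere $$
\end{proof}

Multiplication by a function in $C_c^\infty$ is admissible by Hardy's inequality. Taking the function to be non-negative and equal to $1$ on $B(0,R)$, and taking $w=v$, we obtain \eqref{embed}.

Next we recall the virial identity. For a smooth real function $a$, let
$$ A_a:=2\nabla a\cdot\nabla+\Delta_M a, $$
so that $A_a^*=-A_a$. We have the pointwise formula
$$ 2\Re(\nabla\bar v\cdot\nabla A_av)=4\Hess a(\nabla v,\nabla\bar v)+2\operatorname{div}(|\nabla v|^2\nabla a)+\nabla\Delta_Ma\cdot\nabla|v|^2. $$
Integrating it gives
\begin{equation}\label{virial}
\langle[P,A_a]v,v\rangle=2\Re\langle A_av,Pv\rangle=\int_M \big(4\Hess a(\nabla v,\nabla\bar v)-(\Delta_M^2a)|v|^2\big)\,dg.
\end{equation}
This is valid for $v\in C_c^\infty$, and for all $v\in\D$ if each derivative of $a$ of positive order is bounded.

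\section{Exterior estimate}\label{ext-sec}

Here we prove Proposition \ref{ext}. Let $\theta(r)\geq0$ be smooth, equal to $0$ for $r\leq R_0$ and to $1$ for $r\geq2R_0$. Define a radial function $a$ by
$$ a''(r)=\theta(r)r^{-1-2\sigma},\qquad a=0\ \hbox{ for } r\leq R_0. $$
The metric is Euclidean on the support of $a$. As $\sigma>0$, the function $a'$ is bounded and $\Delta_Ma=a''+2a'/r=O(1/r)$. So $A_a$ is admissible by Hardy's inequality.

The eigenvalues of $\Hess a$ are $a''$, $a'/r$ and $a'/r$. They are non-negative everywhere, and at least $cr^{-1-2\sigma}$ for $r\geq2R_0$. In that region we also have
$$ -\Delta_M^2a=-a''''-\frac4r\,a'''=2(1+2\sigma)(1-\sigma)\,r^{-3-2\sigma}, $$
while $\Delta_M^2a$ is bounded on $B(0,2R_0)$. The proposition follows from \eqref{virial} and Lemma \ref{comm}. \qed

\section{Interior estimate}\label{int-sec}

We turn to Proposition \ref{int}. Let $S^*M:=\{(x,\xi):|\xi|_g=1\}$, and let $X:=\frac12\{|\xi|_g^2,\cdot\}$, where $\{f,h\}:=\partial_\xi f\cdot\partial_xh-\partial_xf\cdot\partial_\xi h$. The vector field $X$ generates the geodesic flow. It is tangent to $S^*M$ and changes sign under $\xi\mapsto-\xi$.

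\begin{lemma}[Polynomial escape function]\label{escape}
There are an integer $j\geq0$ and real functions $p_\alpha\in C_c^\infty(\R^3)$ such that $p(x,\xi):=\sum_{|\alpha|=4j+1}p_\alpha(x)\xi^\alpha$ satisfies $Xp>0$ on the compact set $\Sigma:=S^*M\cap\{r\leq4R_0\}$.
\end{lemma}

\begin{proof}
Take a real $\chi\in C_c^\infty$ equal to $1$ on $B(0,4R_0)$ and supported in $B(0,5R_0)$. For $(x,\xi)\in S^*M$ let $\gamma_{x,\xi}$ be the corresponding geodesic, and put
$$ q(x,\xi):=-\int_0^\infty\chi(\gamma_{x,\xi}(s))\,ds. $$
By non-trapping, at some time $s_0>0$ the geodesic has $r>5R_0$ and $\dot r>0$. The same is true at time $s_0$ for all nearby initial data, and these geodesics then continue outwards along straight lines. Locally in $(x,\xi)$, the integral can thus be taken over a fixed interval $[0,s_0]$. Hence $q$ is smooth, and $Xq=\chi=1$ on $\Sigma$.

Extend $q$ smoothly to $\R^6$. By the Weierstrass theorem, it can be approximated in $C^1$ on compact sets by real polynomials. So some real polynomial $p$ has $Xp>0$ on $\Sigma$. Its odd part $\frac12(p(x,\xi)-p(x,-\xi))$ has the same property, since $X$ sends it to $\frac12((Xp)(x,\xi)+(Xp)(x,-\xi))$. We may therefore assume that all the $\xi$-homogeneous components of $p$ have odd degree. Multiplying them by suitable powers of $|\xi|_g^2$ brings them to a common degree $4j+1$, and changes neither $p$ nor $Xp$ on $S^*M$. Finally, multiply by a cutoff in $x$ equal to $1$ near $B(0,4R_0)$.
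\end{proof}

We convert $p$ into a differential operator, and reduce its order to one by factors that commute with $P$:
$$ D:=\sum_{|\alpha|=4j+1}p_\alpha(x)\partial^\alpha,\qquad Q:=(1+P)^{-j}D(1+P)^{-j}. $$
Both $D$ and $D^*$ are bounded from $H^{2j+1}$ to $H^{-2j}$, so $Q$ and $Q^*$ are bounded from $H^1$ to $L^2$. Since $D$ has principal symbol $ip$, the differential operator $[P,D]$ has order $4j+2$ and principal symbol $2Xp$.

Let $\psi$ be a real cutoff equal to $1$ on $B(0,2R_0)$ and supported in $B(0,3R_0)$. Let $\eta\geq0$ be smooth, equal to $0$ on $B(0,3R_0)$ and to $1$ outside $B(0,4R_0)$. For a large constant $K$, the operator
$$ L:=[P,D]+K\eta\,(1+P)^{2j+1} $$
satisfies the hypotheses of \eqref{garding} with $m=2j+1$. Indeed, its principal symbol on $S^*M$ is $2Xp+K\eta$; on $\Sigma$ we have $Xp\geq c$, and off $\Sigma$ we have $\eta=1$ and $Xp$ bounded.

Given $v\in\D$, put $h:=\psi v$ and $w:=(1+P)^{-j}h$. The term that we added to $[P,D]$ annihilates $w$, because $\eta(1+P)^{2j+1}w=\eta(1+P)^{j+1}h$ and $\eta$ vanishes on the support of $h$. Thus $\langle Lw,w\rangle=\langle[P,D]w,w\rangle=\langle[P,Q]h,h\rangle$. As $\|h\|_{H^1}\leq C\|w\|_{H^{2j+1}}$ and $\|w\|\leq\|h\|$, inequality \eqref{garding} becomes
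\begin{equation}\label{positive}
c\|h\|_{H^1}^2\leq\Re\langle[P,Q]h,h\rangle+C\|h\|^2.
\end{equation}
Write $e:=[P,\psi]v$. The Leibniz rule and the skew-symmetry of $[P,\psi]$ give
$$ \langle[P,Q]h,h\rangle=\langle[P,\psi Q\psi]v,v\rangle+\langle Qh,e\rangle-\langle e,Q^*h\rangle. $$
The operator $\psi Q\psi$ is admissible, since $\|\psi v\|_{H^1}\leq C\|\nabla v\|$ by Hardy's inequality. So \eqref{positive} and Lemma \ref{comm} imply
$$ \|h\|_{H^1}^2\leq CN_\lambda(v)+C\|e\|\|h\|_{H^1}+C\|h\|^2, $$
and hence $\|h\|_{H^1}^2\leq C(N_\lambda(v)+\|e\|^2+\|h\|^2)$. This proves Proposition \ref{int}, because $[P,\psi]$ is a first order differential operator supported in $2R_0\leq r\leq3R_0$. \qed

\section{Vanishing of limits}\label{lim-sec}

The proof of Proposition \ref{lim} uses one more fact. It is a special case of Aronszajn's unique continuation theorem \cite{aronszajn}; for completeness we derive it from \eqref{virial} in the next section.

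\begin{lemma}[Unique continuation]\label{uc}
If $v\in C_c^\infty(M)$ and $Pv=\lambda v$ with $\lambda\in\R$, then $v=0$.
\end{lemma}

Let $Y$ be a real spherical harmonic of degree $l$ with $\|Y\|_{L^2(S^2)}=1$. For a function $f$ and $r>R_0$, write
$$ f^Y(r):=r\int_{S^2}f(r\omega)Y(\omega)\,d\omega. $$
Put $y_n:=v_n^Y$, $y:=v^Y$ and $f_n:=(P-\lambda_n)v_n$. The function $y_n$ and all its derivatives lie in $L^2(R_0,\infty)$, and
$$ -y_n''+\frac{l(l+1)}{r^2}y_n-\lambda_ny_n=f_n^Y,\qquad -y''+\frac{l(l+1)}{r^2}y-\lambda y=0. $$
The energy $E_n:=|y_n'|^2+(\lambda_n-l(l+1)r^{-2})|y_n|^2$ therefore tends to zero as $r\to\infty$, and
$$ E_n'=\frac{2l(l+1)}{r^3}|y_n|^2-2\Re\big(y_n'\overline{f_n^Y}\big)\geq-2\Re\big(y_n'\overline{f_n^Y}\big). $$
Let $\beta\in C_c^\infty((R_0,\infty))$ be non-negative, and let $b(r):=\int_0^r\beta$. Integrating by parts, we find
\begin{equation}\label{flux}
\int\beta E_n\,dr=-\int bE_n'\,dr\leq2\Re\int b\,y_n'\overline{f_n^Y}\,dr=2\Re\langle Zv_n,f_n\rangle,
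\end{equation}
where the operator $Z$ and its adjoint are
$$ Zf(r\omega):=r^{-1}b(r)(f^Y)'(r)Y(\omega),\qquad Z^*f(r\omega)=-r^{-1}(bf^Y)'(r)Y(\omega). $$
Both have $L^2$ norm at most $C(\|\partial_rf\|+\|f/r\|)$, so $Z$ is admissible. By Lemma \ref{comm}, the right-hand side of \eqref{flux} is $O(N_{\lambda_n}(v_n))$, which tends to zero.

On the support of $\beta$ we have $y_n\to y$ strongly and $y_n'\to y'$ weakly in $L^2$. Let $E:=|y'|^2+(\lambda-l(l+1)r^{-2})|y|^2$. Weak lower semicontinuity gives $\int\beta E\,dr\leq0$. Since $\beta\geq0$ was arbitrary and $y$ is smooth,
\begin{equation}\label{sign}
|y'|^2+\Big(\lambda-\frac{l(l+1)}{r^2}\Big)|y|^2\leq0\qquad\hbox{for all } r>R_0.
\end{equation}

\divider{Case 1: Positive energy.}

If $\lambda>0$, then \eqref{sign} forces $y(r)=0$ for large $r$. By uniqueness for its differential equation, $y=0$ on all of $(R_0,\infty)$. This holds for every $Y$, so $v$ is supported in $B(0,R_0)$. Lemma \ref{uc} gives $v=0$.

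\divider{Case 2: Zero energy.}

If $\lambda=0$, then $y=c_1r^{l+1}+c_2r^{-l}$ for some constants $c_1,c_2$. The left-hand side of \eqref{sign} is then $(l+1)|c_1|^2r^{2l}+O(1/r)$, so $c_1=0$. Thus $|v^Y|$ is non-increasing for every $Y$. By Parseval's identity, $r^2\int_{S^2}|v(r\omega)|^2\,d\omega$ is bounded for $r\geq2R_0$. For large $|x|$, the mean value property on $B(x,|x|/2)$ now gives $|v(x)|^2=O(|x|^{-2})$. So $v$ is harmonic on $M$ and tends to zero at infinity, and the maximum principle gives $v=0$. \qed

\section{Proof of the unique continuation lemma}

This is the standard Carleman argument with a convexified weight; compare \cite[Chapter VIII]{hormander}. We may take $v$ real. In this section constants may depend on $\lambda$ and on the support of $v$, and pointwise bounds are asserted only on that support.

Let $a:=e^{\mu x_1}$, so that $\Hess a=\mu a\,(\mu\,dx_1\otimes dx_1+\Hess x_1)$. Choose $C_0>0$ with $\Hess x_1\geq-C_0g$, and then fix $\mu$ with $\mu|\nabla x_1|^2\geq2C_0+1$. Since $\nabla a$ is parallel to $\nabla x_1$,
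\begin{equation}\label{convex}
\Hess a\geq-C_0\mu a\,g,\qquad\Hess a(\nabla a,\nabla a)\geq(C_0+1)\mu a|\nabla a|^2.
\end{equation}
For $\tau\geq1$, the function $w:=e^{\tau a}v$ solves
$$ Pw+\tau A_aw=(\lambda+\tau^2|\nabla a|^2)w. $$
As $wA_aw=\operatorname{div}(w^2\nabla a)$, we have $\langle A_aw,fw\rangle=-\int_M(\nabla a\cdot\nabla f)w^2\,dg$ for every smooth real $f$. Pair the equation with $A_aw$, use \eqref{virial}, and discard the non-negative term $\tau\|A_aw\|^2$. The result is
$$ \int_M\big(\Hess a(\nabla w,\nabla w)+\tau^2\Hess a(\nabla a,\nabla a)w^2\big)\,dg\leq C\|w\|^2. $$
Pairing the equation with $aw$ instead gives
$$ \int_Ma|\nabla w|^2\,dg\leq\tau^2\int_Ma|\nabla a|^2w^2\,dg+C\tau\|w\|^2. $$
Here $C$ is independent of $\tau$. These two inequalities and \eqref{convex} imply
$$ \tau^2\int_Ma|\nabla a|^2w^2\,dg\leq C\tau\|w\|^2. $$
But $a|\nabla a|^2\geq c$, so $w=0$ once $\tau$ is large. This proves Lemma \ref{uc}, and with it Theorem \ref{main}. \qed

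\end{document}
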